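\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,cite}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mpek}{M^{\mathrm{Pek}}}
\newcommand{\meff}{M_{\mathrm{eff}}}
\newcommand{\Real}{\mathfrak{Re}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}}:}

\title{Effective mass and energy--momentum relation\\ of polaron models at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider translation-invariant polaron Hamiltonians with radial form factor and dispersion relation, in any dimension. We prove that the effective mass divided by the coupling constant $\alpha$ converges, as $\alpha\to\infty$, to its semiclassical value. This was conjectured by My\'sliwy and Seiringer for regular models. Our proof does not need their regularity assumptions, and it also covers gapless fields with a positive speed of sound. For regular models we compute the next term of the expansion, which is of order $\alpha^{1/2}$. Finally, whenever the semiclassical mass is finite, we determine the energy--momentum relation up to a factor that tends to one uniformly over all total momenta.
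\end{abstract}

\section{Introduction and main results}

\subsection{The model}
A particle moving through a bosonic medium drags a deformation of the medium along with it. The question of how heavy the resulting polaron becomes at strong coupling goes back to Landau and Pekar \cite{LP}. We study it for the Hamiltonians
\begin{equation}\label{ham}
\HH=-\frac{\Delta_x}{2m}+\int \epsilon(k)a_k^\dagger a_k\,dk+\sqrt\alpha\int\left(v(k)a_ke^{ik\cdot x}+\overline{v(k)}a_k^\dagger e^{-ik\cdot x}\right)dk
\end{equation}
on $L^2(\R^d)\otimes\mathcal F$, where $d\ge1$ and $\mathcal F$ is the bosonic Fock space over $L^2(\R^d)$. Our standing assumptions are that the \emph{form factor} $v$ and the \emph{dispersion relation} $\epsilon$ are radial, that $\epsilon$ is continuous with $\epsilon(k)>0$ for $k\neq0$, and that
\begin{equation}
0<\|h\|^2=\int\frac{|v(k)|^2}{\epsilon(k)}\,dk<\infty ,
\end{equation}
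where $h$ is the function with Fourier transform $v/\sqrt\epsilon$. The interaction is then infinitesimally form bounded by the field energy, and \eqref{ham} is defined as a form sum. After a change of the phases of the $a_k$ we may take $v\ge0$.

Following My\'sliwy and Seiringer \cite{MS}, we call $\HH$ \emph{regular} if, in addition, $\inf\epsilon>0$ and both $(1+k^2)v/\sqrt\epsilon$ and $(1+k^2)^{1/2}v$ are square integrable. Regularity is assumed only in Theorem \ref{thm2}.

\subsection{Basic considerations and definitions}
At total momentum $P\in\R^d$ the system is described by the operator \cite{LLP}
\begin{equation}
\HH_P=\frac{(P-P_f)^2}{2m}+\FF+\sqrt\alpha\,\mathbb V
\end{equation}
on $\mathcal F$, where $P_f=\int k\,a_k^\dagger a_k\,dk$, $\FF=\int\epsilon\,a_k^\dagger a_k\,dk$ and $\mathbb V=\int v\,(a_k+a_k^\dagger)\,dk$. The \emph{energy--momentum relation} $E(P)=\inf\mathrm{spec}\,\HH_P$ is radial and satisfies $E(P)\geq E(0)$ (see Section \ref{sec:prel}). The \emph{effective mass quotient} is
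\begin{equation}
M(P)=\frac{P^2}{2(E(P)-E(0))}\in(0,\infty],\qquad P\ne0,
\end{equation}
and the \emph{effective mass} $\meff$ is its limit as $P\to0$. The limit exists, for example, if $\HH$ is regular and $\epsilon$ is subadditive \cite{Moe,MS}. In general we let $\meff$ stand for an arbitrary limit point, so that all statements below hold for the upper as well as for the lower limit.

Two quantities derived from $\epsilon$ will appear:
\begin{equation}
c=\inf_{k\neq0}\frac{\epsilon(k)}{|k|},\qquad
\epsilon^*(Q)=\inf\Big\{\sum_{j=1}^n\epsilon(k_j):\ n\ge0,\ \sum_{j=1}^nk_j=Q\Big\}.
\end{equation}
The first is the \emph{critical velocity}, and $\epsilon$ is of \emph{superfluid type} if $c>0$. The second is the least energy of free phonons with total momentum $Q$. It is subadditive, and $\epsilon^*(0)=0$.

\subsection{Motivation and statements of the results}
For large $\alpha$ the particle is trapped in the well created by the classical field $-\sqrt\alpha\,v/\epsilon$. If $\|\nabla h\|<\infty$, it oscillates there with frequency
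\begin{equation}\label{omega}
\omega=\sqrt{\frac{2\alpha}{dm}}\,\|\nabla h\|,\qquad \|\nabla h\|^2=\int\frac{k^2v^2}{\epsilon}\,dk .
\end{equation}
When the well moves with velocity $u$, $|u|<c$, the classical field becomes $-\sqrt\alpha\,v/(\epsilon-u\cdot k)$. Its momentum is $\alpha\nabla L(u)$, where
\begin{equation}\label{L}
L(u)=\int v^2\Big(\frac1{\epsilon-u\cdot k}-\frac1\epsilon\Big)dk=\int\frac{v^2}{\epsilon}\,\frac{(u\cdot k)^2}{\epsilon^2-(u\cdot k)^2}\,dk .
\end{equation}
Expanding in $u$ suggests that the polaron has mass $\alpha\mpek$, with
\begin{equation}
\mpek=\frac2d\int\frac{k^2v^2}{\epsilon^3}\,dk\in(0,\infty].
\end{equation}
It was conjectured in \cite{MS} that $\alpha^{-1}\meff\to\mpek$ for all regular models. That paper proves $\meff\geq C\alpha^{1/4}$ for subadditive $\epsilon$. For $\epsilon$ of superfluid type it proves $\alpha^{-1}M(P)\to\mpek$ in the window $\alpha^{1/2}\ll|P|\ll\alpha$.

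Most of the later work concerns the Fr\"ohlich model, which is not of the type considered here. There the quartic growth of the mass was established in \cite{Se,BMSV}, and the Landau--Pekar formula itself by Brooks and Seiringer \cite{BS} (upper bound) and Brooks \cite{Br} (lower bound). The upper bound uses Polzer's theorem that $E$ is concave in $P^2$ \cite{Po}, which has been extended to models obeying complete monotonicity conditions \cite{DS,Po2}. For bounded interactions, the best result we know of in the direction of a lower bound is due to Betz, Schmidt and Sellke \cite{BSS}. They bound the mean square displacement per unit time in the path measure, which corresponds to $1/\meff$, by $C\alpha^{-1}(\log\alpha)^3$, for a class of quasi-concave pair potentials.

\subsubsection{The effective mass}
\begin{thm}\label{thm1}
Under the standing assumptions,
\begin{equation}\label{t1a}
\liminf_{\alpha\to\infty}\ \alpha^{-1}\inf_{P\neq0}M(P)\ge\mpek .
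\end{equation}
If moreover $\epsilon(k)\ge c'\min\{|k|,1\}$ for some $c'>0$, then
\begin{equation}\label{t1b}
\meff\le m+\alpha\mpek\qquad\text{for all }\alpha>0,
\end{equation}
and consequently $\lim_{\alpha\to\infty}\alpha^{-1}\meff=\mpek$, whether $\mpek$ is finite or not.
\end{thm}

\begin{rem}
The condition on $\epsilon$ holds if $\inf\epsilon>0$, so the conjecture of \cite{MS} is true. It also holds for gapless fields of superfluid type. Some such condition is necessary: if $\liminf_{k\to0}\epsilon(k)/|k|=0$, then $\epsilon^*\equiv0$, and $E$ is constant by \eqref{hvz} below. If $\mpek=\infty$, the theorem says that the mass grows faster than linearly, but it does not give the rate.
\end{rem}

\begin{rem}
The essential part of the theorem is \eqref{t1a}. For the diffusion constant of the path measure, bounds of the type \eqref{t1b} are known \cite{Sp,BeSp}. They rest on an idea of Brascamp, Lebowitz and Lieb \cite{BLL}, which we also use in the proof of Theorem \ref{thm2}.
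\end{rem}

\begin{rem}
The estimates that prove Theorem \ref{thm1} are uniform in an ultraviolet cutoff on $v$. Hence the theorem also holds when $\|h\|=\infty$, for any pointwise limit of $E(P)-E(0)$ as the cutoff is removed. An example with $\|h\|=\infty$ and $\mpek<\infty$ is the Bose polaron with $d=3$, $\epsilon=|k|\sqrt{1+k^2}$ and $v^2=|k|/\sqrt{1+k^2}$.
\end{rem}

\subsubsection{The next order}
\begin{thm}\label{thm2}
Let $\HH$ be regular. Then, as $\alpha\to\infty$,
\begin{equation}\label{t2}
\meff=\alpha\mpek-\frac{\sqrt\alpha}{\sqrt{2dm}\,\|\nabla h\|}\int\frac{|k|^4v^2}{\epsilon^3}\,dk+o(\sqrt\alpha).
\end{equation}
The same expansion holds for $\inf_{P\ne0}M(P)$.
\end{thm}

\begin{rem}
The correction comes from the zero-point motion in the well. It is obtained by multiplying the integrand of $\mpek$ by $e^{-k^2/(2m\omega)}$, the squared Fourier transform of the density of the oscillator ground state. For regular models the rate of convergence in Theorem \ref{thm1} is thus exactly $\alpha^{-1/2}$.
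\end{rem}

\subsubsection{The energy--momentum relation at all momenta}
The parabola $P^2/(2\alpha\mpek)$ cannot describe $E(P)-E(0)$ for all $P$. If $c>0$, the velocity of the polaron is limited by $c$. If $c=0$, it eventually pays to hand momentum over to free phonons. Accordingly we define
\begin{equation}
\mathcal E_\alpha(P)=\begin{cases}\displaystyle\sup_{|u|<c}\big\{u\cdot P-\alpha L(u)\big\}&\text{if }c>0,\\[3mm]
\displaystyle\inf_{Q\in\R^d}\Big\{\frac{(P-Q)^2}{2\alpha\mpek}+\epsilon^*(Q)\Big\}&\text{if }c=0.\end{cases}
\end{equation}

\begin{thm}\label{thm3}
Assume $\mpek<\infty$, which is automatic if $c>0$. For every $\delta>0$ there is an $\alpha_0$ such that
\begin{equation}
(1-\delta)\,\mathcal E_\alpha(P)\le E(P)-E(0)\le(1+\delta)\,\mathcal E_\alpha(P)
\end{equation}
for all $\alpha\ge\alpha_0$ and all $P\in\R^d$.
\end{thm}

\begin{rem}
For $c>0$ it follows that $\alpha^{-1}M(P)\to\mpek$ whenever $\alpha\to\infty$ and $|P|/\alpha\to0$. This removes the restriction $|P|\gg\alpha^{1/2}$ in \cite{MS}, as was also conjectured there. For $\epsilon\equiv1$ one has $\mathcal E_\alpha(P)=\min\{P^2/(2\alpha\mpek),1\}$. The analogous formula for the Fr\"ohlich model was obtained, with an additive error, in \cite{MMS,BS}.
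\end{rem}

The errors in these theorems must vanish with $P$, so we compare $E(P)$ with $E(0)$ directly instead of computing either one. For the upper bound on $E(P)$ we use Brooks's idea \cite{Br} of multiplying the exact ground state by a phase $e^{-iP\cdot Y}$, where $Y$ locates the polaron. Our choice of $Y$ is different. It is an explicit function of the field, given by four steps of an iteration that converges to the bottom of a smeared potential well. It involves only a compact set of modes, and this is why no regularity is needed. The lower bound on $E(P)$ combines the Galilei boost of \cite{MS} with a comparison of Feynman--Kac integrals. The modes that are too slow to follow the boost are treated separately.

\section{Proofs}

\subsection{Preliminaries}\label{sec:prel}
We call a measurable radial set $S\subset\R^d$ \emph{admissible} if $\inf_S\epsilon>0$ and $v\in L^2(S)$. The shells $S_n=\{1/n\le|k|\le n\}$ are admissible, and so is $\R^d$ if $\HH$ is regular. Restricting all momentum integrals to $S$ defines an operator $\HH_P^S$ on the Fock space over $L^2(S)$, with ground state energy $E^S(P)$. In the same way we obtain $\|h_S\|^2$, $L_S$ and $M_S$ from $\|h\|^2$, $L$ and $\mpek$.

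The projection onto vectors without phonons outside a given set commutes with $P_f$ and $\FF$. It therefore converges to the identity, strongly in the form norm, as the set increases to one of full measure. Hence
\begin{equation}\label{approx}
E^S(P)\ge E(P),\qquad \lim_{n\to\infty}E^{S_n}(P)=E(P).
\end{equation}
For the same reason, $E(P-k)$ can be approximated by trial states without phonons in a small ball around $k$. Adding one phonon in that ball gives $E(P)\le E(P-k)+\epsilon(k)$. By iteration we get the well-known bound
\begin{equation}\label{hvz}
E(P)\le E(P-Q)+\epsilon^*(Q).
\end{equation}
Choose $k_0$ parallel to $Q$ with $\epsilon(k_0)\le(c+\delta)|k_0|$, and split $Q$ into copies of $k_0$ and a bounded remainder. This shows that, for every $\delta>0$,
\begin{equation}\label{epsstar}
c|Q|\le\epsilon^*(Q)\le(c+\delta)|Q|+C_\delta .
\end{equation}

For $0\le\theta<1$ we define
\begin{equation}\label{Mtheta}
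\mathsf M_\theta=m+\frac\alpha d\int k^2v^2\int_0^\infty\tau^2e^{-(1-\theta)\epsilon\tau}\varrho_\theta(k,\tau)\,d\tau\,dk\le m+\frac{\alpha\mpek}{(1-\theta)^3},
\end{equation}
where
\[
\varrho_\theta(k,\tau)=\Big(1+\frac{(1-\theta)k^2(1-e^{-\omega\tau})}{m\omega}\Big)^{-1/2},
\]
with the convention that $\varrho_\theta=1$ if $\omega=\infty$.

\begin{lemma}\label{lemFK}
Let $S$ be admissible.
\begin{itemize}
\item[(a)] $E^S(P)\ge E^S(0)$ for all $P$, and $E^S(0)$ is an eigenvalue of $\HH_0^S$.
\item[(b)] If $S$ is bounded, $0<\theta<1$, and $|u||k|\le\theta\epsilon(k)$ on $S$, then
\begin{align}
E^S(P)-E^S(0)&\ge u\cdot P-\tfrac m2u^2-\alpha L_S(u),\label{FK1}\\
E^S(P)-E^S(0)&\ge u\cdot P-\tfrac12\mathsf M_\theta u^2.\label{FK2}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be as in (b), or $u=0$. We have $\HH_P^S=u\cdot P-\frac m2u^2+\mathbb K$, where $\mathbb K$ is the operator $\HH^S_{P-mu}$ with $\epsilon$ replaced by $\epsilon_u=\epsilon-u\cdot k$. On $S$ this function is bounded below by a positive constant.

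Let $X_t$ be Brownian motion with $\EE e^{iq\cdot X_t}=e^{-tq^2/(2m)}$. The free part of $\mathbb K$ generates the semigroup $\EE[e^{i(P-mu)\cdot X_t}\Gamma(e^{-t\epsilon_u-ik\cdot X_t})]$, where $\Gamma$ denotes second quantization. The Dyson series in $\mathbb V$ converges on the exponential vectors $e_g=e^{a^\dagger(g)}\Omega$. Summing it with Wick's theorem gives the Feynman--Kac formula
\begin{gather*}
\langle e_g,e^{-T\mathbb K}e_g\rangle=\EE\exp\big(i(P-mu)\cdot X_T+\alpha A_u+b\big),\\
A_u=\iint_{0<s<t<T}\int_Sv^2e^{-(t-s)\epsilon_u-ik\cdot(X_t-X_s)}\,dk\,ds\,dt .
\end{gather*}
Here $b$ collects the contractions involving $g$, so that $|b|\le\|g\|^2+2\sqrt\alpha\int_S|g|v/\epsilon_u$ uniformly in $T$ and $X$. By the symmetry $k\to-k$, and with $\tau=t-s$,
\begin{equation}\label{ReA}
\Real A_u=\iint_{0<s<t<T}\int_Sv^2e^{-\tau\epsilon}\cosh(\tau u\cdot k)\cos\big(k\cdot(X_t-X_s)\big)\,dk\,ds\,dt .
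\end{equation}
Put $Z_T(u)=\EE e^{\alpha\Real A_u}$. Since the $e_g$ form a total set,
\begin{equation}\label{spec}
\inf\mathrm{spec}\,\mathbb K\ge-\liminf_{T\to\infty}T^{-1}\log Z_T(u).
\end{equation}
Moreover $Z_T(0)=\langle\Omega,e^{-T\HH_0^S}\Omega\rangle\le e^{-TE^S(0)}$. For $u=0$ this proves $E^S(P)\ge E^S(0)$. Since $\Real A_u\le A_0+TL_S(u)$ by \eqref{ReA}, it also proves \eqref{FK1}.

For the existence of a ground state we argue as in \cite{BeSp}. The pairs $(s,t)$ on opposite sides of a given time contribute at most $\int_Sv^2/\epsilon^2$ to $A_0$. By independence of the increments, $Z_{nT}(0)\le(\beta Z_T(0))^n$ with $\beta=\exp(\alpha\int_Sv^2/\epsilon^2)$. Thus \eqref{spec} with $u=P=0$ gives $\langle\Omega,e^{-T(\HH_0^S-E^S(0))}\Omega\rangle\ge1/\beta$ for all $T$. Letting $T\to\infty$ shows that $E^S(0)$ is an eigenvalue.

It remains to prove \eqref{FK2}. Let $\EE_u$ be the expectation for the Wiener measure weighted with $e^{\alpha\Real A_u}/Z_T(u)$. We claim that
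\begin{equation}\label{CR}
z:=\EE_u\cos\big(k\cdot(X_t-X_s)\big)\le\varrho_\theta(k,\tau).
\end{equation}
We may assume $\omega<\infty$ and $k\ne0$. Let $\gamma(r)=e^{-\omega|r-t|}-e^{-\omega|r-s|}$ and $\hat k=k/|k|$, and let $\partial_\gamma$ be the derivative in the direction of the path $(\gamma(r)-\gamma(0))\hat k$. Integration by parts on Wiener space gives $\EE_u\partial_\gamma G=\EE_u[G\sigma]$, with $\sigma=m\int_0^T\dot\gamma\,\hat k\cdot dX-\alpha\partial_\gamma\Real A_u$. In particular,
\begin{align*}
\EE_u\sigma^2=\EE_u\partial_\gamma\sigma&\le m\int_\R\dot\gamma^2+\frac\alpha{2d}\int q^2v(q)^2\iint_{\R^2}e^{-(1-\theta)\epsilon(q)|r-r'|}\big(\gamma(r)-\gamma(r')\big)^2dr\,dr'\,dq\\
&\le\frac m{1-\theta}\int_\R(\dot\gamma^2+\omega^2\gamma^2)=\frac{4m\omega}{1-\theta}(1-e^{-\omega\tau}).
\end{align*}
In the second line we dropped the mixed term $-2\gamma(r)\gamma(r')$, which is allowed because the exponential kernel is positive definite. Now take $G=\sin(k\cdot(X_t-X_s))$. Then $\EE_u\partial_\gamma G=2|k|(1-e^{-\omega\tau})z$ and $\EE_uG^2\le1-z^2$, so \eqref{CR} follows from the Cauchy--Schwarz inequality.

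Finally, Jensen's inequality, \eqref{CR} and $\cosh x-1\le\frac12x^2e^{|x|}$ give
\[
\log Z_T(u)-\log Z_T(0)\le\alpha\,\EE_u[\Real A_u-A_0]\le\tfrac12T(\mathsf M_\theta-m)u^2 .
\]
Together with \eqref{spec} this is \eqref{FK2}.
\end{proof}

By \eqref{approx} and part (a), $E(P)\ge E(0)$ for all $P$.

\subsection{Proof of Theorem \ref{thm1}}

\subsubsection{Upper bound on the mass}
We may assume $\mpek<\infty$. Let $S$ be admissible and $0<\kappa<1$. By completing the square, a fraction $\kappa$ of the field energy of the modes outside $S$, together with their interaction, is bounded below by $-\frac\alpha\kappa\int_{S^c}v^2/\epsilon$. The rest of $\HH_P$ conserves the number and the momenta of the phonons outside $S$. If their total momentum is $Q$, their energy is at least $\epsilon^*(Q)$. Using also $E^S(0)\ge E(0)$, we get
\begin{equation}\label{split}
E(P)-E(0)\ge\inf_Q\big\{E^S(P-Q)-E^S(0)+(1-\kappa)\epsilon^*(Q)\big\}-\frac\alpha\kappa\int_{S^c}\frac{v^2}\epsilon\,dk .
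\end{equation}
Given $u_0>0$ and $0<\theta<1$, we take $\kappa=\theta$ and $S=\{k\in S_n:u_0|k|\le\theta\epsilon(k)\}$. We apply \eqref{FK2} and let $n\to\infty$. For every $\mathsf M\ge\mathsf M_\theta$ the result is
\begin{equation}\label{low}
E(P)-E(0)\ge\inf_Q\big\{\chi(P-Q)+(1-\theta)\epsilon^*(Q)\big\}-\alpha u_0^2\theta^{-3}\zeta(\theta/u_0),
\end{equation}
where
\[
\chi(P)=\max_{|u|\le u_0}\Big\{u\cdot P-\frac{\mathsf M}2u^2\Big\},\qquad \zeta(s)=\int_{|k|>s\epsilon(k)}\frac{k^2v^2}{\epsilon^3}\,dk .
\]
Note that $\zeta(s)$ decreases to $0$ as $s\to\infty$.

Now fix $\alpha$, and choose $\mathsf M=\mathsf M_\theta$ and $u_0=|P|/\mathsf M$. Then $\chi(P-Q)\ge\max\{0,P^2/(2\mathsf M)-u_0|Q|\}$. The assumption on $\epsilon$ gives $\epsilon^*(Q)\ge c'\min\{|Q|,1\}$. Hence, for small $P$, the infimum in \eqref{low} is at least $P^2/(2\mathsf M)$, while the last term is $o(P^2)$. Thus $\meff\le\mathsf M_\theta$. Letting $\theta\to0$, we obtain by dominated convergence
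\begin{equation}\label{upM}
\meff\le\mathsf M_0\le m+\alpha\mpek ,
\end{equation}
which proves \eqref{t1b}. \qed

\subsubsection{Lower bound on the mass}\label{sec:trial}
Let $S\subset\Sigma$ be admissible sets, with $M_S>0$ and $S\subset\{|k|\le K\}$ for some $1\le K\le\alpha^{1/4}$. We work with $\HH_P^\Sigma$ and omit the superscript $\Sigma$. The constants $C$ may depend on $d$, on $m$, on the order of the moment being estimated, and on upper bounds for
\begin{equation}\label{const}
\sup_S\epsilon^{-1},\qquad M_S^{-1},\qquad\int_S(1+|k|^4)\frac{v^2}\epsilon\,dk .
\end{equation}
They do not otherwise depend on $S$, $K$, $\Sigma$ or $\alpha$.

\step{Ground state representation}
Let $\mathcal K=\{F\in L^2(\Sigma):F(-k)=\overline{F(k)}\}$. The fields $\phi(F)=a(F)+a^\dagger(F)$ with $F\in\mathcal K$ commute. We identify the Fock space with $L^2(\mu)$, where $\mu$ is the Gaussian measure of these fields in the vacuum. Then $a_k$ and $iP_f$ act as derivations. We denote them by $\partial_k$ and $D$, so that
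\begin{equation}
\partial_k\phi(F)=F(k),\qquad D\phi(F)=\phi(ikF).
\end{equation}
The operator $\HH_0$ is real in this representation, so by Lemma \ref{lemFK} it has a real normalized ground state $\Psi$. We write
\[
\langle G\rangle=\int G\,\Psi^2d\mu,\qquad \|G\|_p=\langle|G|^p\rangle^{1/p},\qquad \|F\|_\epsilon^2=\int\epsilon|F|^2dk,
\]
and $\|F\|$ for the norm in $L^2(dk)$.

Let $G$ be a smooth function of finitely many $\phi(F_j)$, with $F_j\in\mathcal K$ supported in $S$, and assume that $G$ and its gradient are bounded. The Leibniz rule, and the eigenvalue equation tested against $|G|^2\Psi$, give
\begin{equation}\label{gsr}
\big\langle G\Psi,(\HH_P-E(0))G\Psi\big\rangle=\Big\langle\frac1{2m}|PG+iDG|^2+\|\partial G\|_\epsilon^2\Big\rangle .
\end{equation}
Since the form of $\HH_P$ is closed, \eqref{gsr} extends to every limit of such functions for which $G$, $DG$ and $\partial G$ converge in $L^2(\Psi^2d\mu)$.

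\step{Fluctuations of the field}
We subtract the classical field by setting $\tilde a_k=a_k+\sqrt\alpha\,v/\epsilon$. Correspondingly, $\tilde\phi(F)=\phi(F)+2\sqrt\alpha\int Fv/\epsilon$ and $\tilde\FF_S=\int_S\epsilon\,\tilde a_k^\dagger\tilde a_k\,dk$.

\begin{lemma}\label{lemmom}
For $F\in\mathcal K$ supported in $S$ and every $p<\infty$, $\ \|\tilde\phi(F)\|_p\le C\alpha^{1/4}\|F\|_\epsilon$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{coer}
\tilde\FF_S\le\HH_0-E(0)+C\sqrt\alpha .
\end{equation}
The field energy and the interaction of the modes in $S$ add up to $\tilde\FF_S-\alpha\|h_S\|^2$. The rest of $\HH_0$ conserves the momentum of these modes, so it is bounded below by $\inf_QE^{\Sigma\setminus S}(Q)=E^{\Sigma\setminus S}(0)$. It therefore suffices to prove
\[
E(0)\le E^{\Sigma\setminus S}(0)-\alpha\|h_S\|^2+C\sqrt\alpha .
\]
Since $E(0)=\inf_PE(P)$, we may use a trial state for the full Hamiltonian \eqref{ham}, restricted to $\Sigma$. We take $\psi(x)\,(e^{-ix\cdot P_f}\Phi)\otimes|\varphi\rangle$. Here $\Phi$ is a ground state of $\HH_0^{\Sigma\setminus S}$, $|\varphi\rangle$ is the coherent state of $\varphi=-\sqrt\alpha\,v1_S/\epsilon$, and $\psi$ is a real centered Gaussian of width $\alpha^{-1/4}$. The energy of this state is
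\[
E^{\Sigma\setminus S}(0)+\frac{\|\nabla\psi\|^2}{2m}-\alpha\|h_S\|^2+2\alpha\int_S\frac{v^2}\epsilon\int\psi(x)^2(1-\cos k\cdot x)\,dx\,dk .
\]
The second and fourth terms are at most $C\sqrt\alpha$, which proves \eqref{coer}.

Now let $\|F\|_\epsilon=1$, $\xi=\tilde\phi(F)$, $s_j=\|(1+\tilde\FF_S)^{1/2}\xi^j\Psi\|^2$ and $s_{-1}=1$. By \eqref{coer}, $s_0\le C\sqrt\alpha$. For $F'\in\mathcal K$ supported in $S$ we have the standard bound $\tilde\phi(F')^2\le C\|F'\|^2(1+\tilde\FF_S)$. Moreover $|\phi(ikF)-\tilde\phi(ikF)|\le C\sqrt\alpha$. Hence, for $j\ge1$,
\[
\langle\xi^{2j}\rangle\le Cs_{j-1},\qquad\langle\xi^{2j-2}|\phi(ikF)|^2\rangle\le CK^2s_{j-1}+C\alpha s_{j-2}.
\]
If $s_{j-1}$ is finite, these bounds allow us to take $G=\xi^j$ and $P=0$ in \eqref{gsr}, by truncation and dominated convergence. With \eqref{coer} and $K^2\le\sqrt\alpha$ we obtain $s_j\le C(\sqrt\alpha\,s_{j-1}+\alpha s_{j-2})$. By induction $s_j\le C\alpha^{(j+1)/2}$, and so $\langle\xi^{2j}\rangle\le C\alpha^{j/2}$.
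\end{proof}

For a random variable $G$ we write $G=O(\lambda)$ if $\|G\|_p\le C\lambda$ for every $p<\infty$. By H\"older's inequality these bounds may be multiplied. Matrices carry the Hilbert--Schmidt norm.

\step{The trial state}
We define a smeared potential by
\begin{equation}
U(y)=\phi(fe^{ik\cdot y}),\qquad f=\frac{v\,1_S}{\sqrt\alpha\,M_S\,\epsilon^2}.
\end{equation}
It splits as $U=U_{\rm cl}+\tilde U$, where $\tilde U(y)=\tilde\phi(fe^{ik\cdot y})$ and $U_{\rm cl}(y)=-\frac2{M_S}\int_Sv^2\epsilon^{-3}\cos(k\cdot y)\,dk$. The normalization of $f$ is such that
\begin{equation}\label{cl}
\frac1d\|kf\|_\epsilon^2=\frac1{2\alpha M_S},\qquad|\nabla U_{\rm cl}(y)|\le C|y|,\qquad|1-\nabla^2U_{\rm cl}(y)|\le Cy^2 .
\end{equation}
We have $\||k|^jf\|_\epsilon\le C\lambda_j\alpha^{-1/2}$, with $\lambda_1=\lambda_2=1$, $\lambda_3=K$ and $\lambda_4=K^2$. Lemma \ref{lemmom} thus gives $\nabla^j\tilde U(y)=O(\lambda_j\alpha^{-1/4})$, uniformly in $y$. To evaluate the field at a random point we need the stronger statement
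\begin{equation}\label{sup}
\sup_y\frac{|\nabla^j\tilde U(y)|}{1+K|y|}=O(\lambda_j\alpha^{-1/4}),\qquad j=1,2,3 .
\end{equation}
It follows from Morrey's inequality $\sup_\Lambda|w|^p\le CK^d\int_\Lambda(|w|^p+K^{-p}|\nabla w|^p)$, valid for $p>d$ on cubes $\Lambda$ of side $1/K$. We apply it to $w=\nabla^j\tilde U$ on the cubes centered at $n/K$, $n\in\mathbb Z^d$, take expectations, and sum with the weights $(1+|n|)^{-p}$.

We approximate the bottom of the well by the iteration
\begin{equation}
Y_0=0,\qquad Y_{j+1}=Y_j-\nabla U(Y_j),
\end{equation}
and set $B_j=1-\nabla^2U(Y_j)$ and $(R_j)_{il}=\delta_{il}+D_lY_{j,i}$. The matrix $R_j$ measures how far $Y_j$ is from moving rigidly with the field. Since $DU(y)=\nabla U(y)$, the chain rule gives
\begin{equation}\label{rec}
R_{j+1}=B_jR_j,\qquad\partial_kY_{j+1}=B_j\,\partial_kY_j-ikf(k)e^{ik\cdot Y_j}.
\end{equation}
From \eqref{cl}, \eqref{sup} and $K\le\alpha^{1/4}$ we find inductively, for $j\le4$,
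\begin{equation}\label{sizes}
Y_j=O(\alpha^{-1/4}),\quad B_j=O(\alpha^{-1/4}),\quad R_j=O(\alpha^{-j/4}),\quad\|\partial Y_j\|_\epsilon=O(\alpha^{-1/2}).
\end{equation}

To justify the chain rule, and the use of the $Y_j$ in \eqref{gsr}, replace $\nabla U(y)$ by a Taylor polynomial in $y$ multiplied by a smooth cutoff to $|y|\le\ell$. This expression involves only finitely many fields. Lemma \ref{lemmom} bounds the $L^p$ norms of the derivatives of $U$ of order $n$ at the origin by $CK^n$. So the Taylor series and its derivatives converge locally uniformly in every $L^p$. The cutoff is then removed by dominated convergence, using \eqref{sup}. By induction, each $Y_j$ is a limit of functions allowed in \eqref{gsr}, with convergence of $Y_j$, $DY_j$ and $\partial Y_j$ in every $L^p$.

\step{Bound on the energy}
For $G=e^{-iP\cdot Y_j}$, equation \eqref{gsr} reads
\begin{equation}\label{trial}
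\big\langle G\Psi,(\HH_P-E(0))G\Psi\big\rangle=\Big\langle\frac1{2m}|R_j^TP|^2+\|P\cdot\partial Y_j\|_\epsilon^2\Big\rangle .
\end{equation}
We take $j=4$. Since $E$ is radial, we may average over the $d$ coordinate directions of $P$. With $R_4=O(\alpha^{-1})$ this gives
\[
\frac1{2M(P)}\le\frac1d\big\langle\|\partial Y_4\|_\epsilon^2\big\rangle+C\alpha^{-2}.
\]
Using \eqref{rec} twice, we have
\[
\partial_kY_4=-(1+B_3)\,ikfe^{ik\cdot Y_3}+B_3\Big[ikf\big(e^{ik\cdot Y_3}-e^{ik\cdot Y_2}\big)+B_2\,\partial_kY_2\Big].
\]
By \eqref{sizes}, the expression in square brackets is $O(\alpha^{-3/4})$ in the norm $\|\cdot\|_\epsilon$. By rotation invariance and \eqref{cl}, the squared norm of the first term equals $|1+B_3|^2/(2\alpha M_S)$. Altogether, for all $P\neq0$,
\begin{equation}\label{main}
\frac{\alpha M_S}{M(P)}\le1+\frac2d\langle\tr B_3\rangle+C\alpha^{-1/4}\|B_3\|_2+C\alpha^{-1}.
\end{equation}
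The right side is at most $1+C\alpha^{-1/4}$. We fix a shell $S$ and let $\Sigma=S_n$ with $n\to\infty$. By \eqref{approx} the full model satisfies
\[
E(P)-E(0)\le\frac{P^2}{2\alpha M_S}\big(1+C\alpha^{-1/4}\big)
\]
for all $P$ and all large $\alpha$. Since $M_S$ increases to $\mpek$ as $S$ grows, \eqref{t1a} follows. \qed

\subsection{Proof of Theorem \ref{thm2}}
Let $N=\int|k|^4v^2\epsilon^{-3}dk$. By \eqref{omega}, the second term in \eqref{t2} equals $-\alpha N/(dm\omega)$. Since $\inf_PM(P)\le\meff$, it suffices to bound $\meff$ from above and $\inf_PM(P)$ from below.

\subsubsection{Upper bound}
By \eqref{upM} and \eqref{Mtheta},
\[
\frac\omega\alpha\big(m+\alpha\mpek-\meff\big)\ge\frac1d\int k^2v^2\int_0^\infty\tau^2e^{-\epsilon\tau}\,\omega\big(1-\varrho_0(k,\tau)\big)\,d\tau\,dk .
\]
For $\tau>0$ we have $0\le\omega(1-\varrho_0)\to k^2/(2m)$ as $\alpha\to\infty$. By Fatou's lemma, the lower limit of the right side is at least $N/(dm)$. \qed

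\subsubsection{Lower bound}
We use Section \ref{sec:trial} with $\Sigma=\R^d$, $S=\{|k|\le K\}$ and $K=\delta\alpha^{1/4}$, for a fixed $0<\delta<1$. For large $\alpha$ the quantities \eqref{const} are bounded independently of $\delta$, by regularity. Moreover,
\begin{equation}\label{tail}
0\le\mpek-M_S\le\frac2{dK^2}\int_{|k|>K}\frac{|k|^4v^2}{\epsilon^3}\,dk=o(\alpha^{-1/2}).
\end{equation}
We have to estimate the two terms in \eqref{main} that contain $B_3$. The following lemma is a version, with remainder, of the commutator bound of Lieb and Yamazaki \cite{LY} as used in \cite{MS}.

\begin{lemma}\label{lemLY}
Let $q_l=\phi(ik_lv)$ for $l=1,\dots,d$. Then $\langle q^2\rangle=\omega\|\nabla h\|^2(1+o(1))$. If $F\in\mathcal K$ satisfies $\int kFv/\epsilon\,dk=0$, then $\|\tilde\phi(F)\|_2\le C\alpha^{1/8}\|F\|$.
\end{lemma}

\begin{proof}
Let $\tilde\FF=\tilde\FF_{\R^d}$. By \cite[Theorem 1]{MS}, regular models satisfy $E(0)\le-\alpha\|h\|^2+d\omega/2$. That is,
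\begin{equation}\label{budget}
\frac1{2m}\|P_f\Psi\|^2+\|\tilde\FF^{1/2}\Psi\|^2\le\frac{d\omega}2 .
\end{equation}
Put $t=\langle q^2\rangle/(\omega\|\nabla h\|^2)$. We have $\sum_li[P_{f,l},q_l]=-\phi(k^2v)$ in the sense of forms. Since $k^2v/\sqrt\epsilon\in L^2$, it follows that
\[
2\|P_f\Psi\|\langle q^2\rangle^{1/2}\ge|\langle\phi(k^2v)\rangle|\ge2\sqrt\alpha\|\nabla h\|^2-C\|\tilde\FF^{1/2}\Psi\|\ge2\sqrt\alpha\|\nabla h\|^2(1-C\alpha^{-1/4}).
\]
So the first term in \eqref{budget} is at least $\frac{d\omega}{4t}(1-C\alpha^{-1/4})$.

The functions $ik_lv/\sqrt\epsilon$ and $F/\sqrt\epsilon$ are mutually orthogonal. Bessel's inequality and $q_l^2\le4\tilde a^\dagger(ik_lv)\tilde a(ik_lv)+2\|k_lv\|^2$ therefore give
\[
\|\tilde\FF^{1/2}\Psi\|^2\ge\frac{d\omega}4t-C+\frac{\|\tilde a(F)\Psi\|^2}{\|F/\sqrt\epsilon\|^2}.
\]
Inserting both bounds in \eqref{budget}, we conclude that $t\to1$ and $\|\tilde a(F)\Psi\|^2\le C\alpha^{1/4}\|F\|^2$. The second claim now follows from $\|\tilde\phi(F)\Psi\|\le2\|\tilde a(F)\Psi\|+\|F\|$.
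\end{proof}

\step{The size of $B_3$}
We write
\[
B_3=\big(1-\nabla^2U_{\rm cl}(Y_3)\big)-\nabla^2\tilde U(0)-\big(\nabla^2\tilde U(Y_3)-\nabla^2\tilde U(0)\big).
\]
The first term is $O(\alpha^{-1/2})$ by \eqref{cl}, and the last is $O(K\alpha^{-1/2})$ by \eqref{sup}. Lemma \ref{lemLY} applies to the middle term, because the functions $k_ik_lf$ are even. Hence
\begin{equation}\label{B3}
\|B_3\|_2\le C\delta\alpha^{-1/4}+C\alpha^{-3/8}.
\end{equation}

\step{The size of $Y_3$}
The map $y\mapsto y-\nabla U(y)$ has derivative $1-\nabla^2U$. By \eqref{cl} and \eqref{sup} this is $O(\alpha^{-1/4})$ uniformly on the segments joining $Y_0$, $Y_1$ and $Y_2$. Therefore $Y_3=Y_1+O(\alpha^{-1/2})$, where $Y_1=-\phi(ikf)$. With $\lambda=d/(2\sqrt\alpha\|\nabla h\|^2)$, the functions $ik_l(f-\lambda v)$ satisfy the hypothesis of Lemma \ref{lemLY} and have norm at most $C\alpha^{-1/2}$. Thus $\|Y_1+\lambda q\|_2\le C\alpha^{-3/8}$, and
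\begin{equation}\label{Y3}
\langle Y_3^2\rangle=\lambda^2\omega\|\nabla h\|^2(1+o(1))=\frac d{2m\omega}(1+o(1)).
\end{equation}

\step{The mean of $\tr B_3$}
Let $F=k^2f$, so that $2\sqrt\alpha\int Fv/\epsilon=d$ and $\tr B_3=d+\phi(Fe^{ik\cdot y})|_{y=Y_3}$. For real $G$ and $F'\in\mathcal K$ the commutation relations give
\[
\langle G\phi(F')\rangle=2\langle G\Psi,a(F')\Psi\rangle+\Big\langle\int\overline{F'(k)}\,\partial_kG\,dk\Big\rangle .
\]
We apply this to each term of the Taylor series in $y$, with the cutoff used in Section \ref{sec:trial}. Writing $\Psi_k=e^{ik\cdot Y_3}\Psi$, we obtain
\begin{equation}\label{ibp}
\Big|\langle\tr B_3\rangle-d-2\,\Real\!\!\int F(k)\langle\Psi_k,a_k\Psi\rangle\,dk\Big|\le\|kF\|\,\big\langle\|\partial Y_3\|\big\rangle\le CK\alpha^{-1}\le C\alpha^{-3/4}.
\end{equation}
Put $\mathcal L_k=\HH_{-k}-E(0)\ge0$ and $T_k=\mathcal L_k(\mathcal L_k+\epsilon(k))^{-1}$. The pull-through formula \cite{Fr,Moe} states that, for almost every $k$,
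\[
a_k\Psi=-\sqrt\alpha\,v(k)\big(\mathcal L_k+\epsilon(k)\big)^{-1}\Psi=-\sqrt\alpha\,\frac{v(k)}{\epsilon(k)}(1-T_k)\Psi .
\]
The vector $\Psi_k$ is the trial state in \eqref{trial} for $j=3$ and $P=-k$. Since $T_k\le C\mathcal L_k$, \eqref{sizes} gives $\|T_k^{1/2}\Psi_k\|\le C|k|\alpha^{-1/2}$. Since $T_k\le1$, we also have
\[
\|T_k^{1/2}\Psi\|\le\|T_k^{1/2}\Psi_k\|+\|\Psi-\Psi_k\|\le C|k|\alpha^{-1/4}.
\]
Thus $|\langle\Psi_k,T_k\Psi\rangle|\le Ck^2\alpha^{-3/4}$, and \eqref{ibp} yields
\begin{equation}\label{mean}
\langle\tr B_3\rangle\le\frac2{M_S}\int_S\frac{k^2v^2}{\epsilon^3}\big\langle1-\cos(k\cdot Y_3)\big\rangle\,dk+C\alpha^{-3/4}\le\frac{N\langle Y_3^2\rangle}{dM_S}+C\alpha^{-3/4}.
\end{equation}

We insert \eqref{tail}, \eqref{B3}, \eqref{Y3} and \eqref{mean} in \eqref{main}. The result is
\[
\frac{\alpha\mpek}{M(P)}\le1+\frac N{dm\omega\mpek}+\big(C\delta+o(1)\big)\alpha^{-1/2},
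\]
uniformly in $P\ne0$. Since $\delta$ is arbitrary, $\inf_PM(P)\ge\alpha\mpek-\alpha N/(dm\omega)-o(\sqrt\alpha)$. \qed

\subsection{Proof of Theorem \ref{thm3}}

\subsubsection{Lower bound}
\step{The case $c>0$}
Let $0<|u|<c$. We use \eqref{split} with $S=S_n$ and $1-\kappa=|u|/c$, so that $(1-\kappa)\epsilon^*(Q)\ge u\cdot Q$. Applying \eqref{FK1} and letting $n\to\infty$, we get
\[
E(P)-E(0)\ge u\cdot P-\frac m2u^2-\alpha L(u)\ge u\cdot P-\alpha'L(u),\qquad\alpha'=\alpha+\frac m{\mpek}.
\]
The second step uses $L(u)\ge\frac12\mpek u^2$. Now replace $u$ by $tu$ with $t=\alpha/\alpha'$, and note that $L(tu)\le t^2L(u)$ by \eqref{L}. This gives $E(P)-E(0)\ge t\,\mathcal E_\alpha(P)$, and $t\to1$ as $\alpha\to\infty$.

\step{The case $c=0$}
Fix a small $\theta>0$, let $\mathsf M=m+\alpha\mpek/(1-\theta)^3$, and put
\[
\mathsf e=\inf_Q\Big\{\frac{(P-Q)^2}{2\mathsf M}+\epsilon^*(Q)\Big\}\ge\frac{\alpha\mpek}{\mathsf M}\,\mathcal E_\alpha(P).
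\]
We may assume $\mathsf e>0$. Choose $u_*>0$, independent of $\alpha$ and $P$, such that $\theta^{-3}\zeta(\theta/u_*)\le\theta\mpek/2$. We apply \eqref{low} with $u_0=\min\{u_*,\sqrt{2\mathsf e/\mathsf M}\}$. Its last term is then at most $\theta\mathsf Mu_0^2/2\le\theta\mathsf e$ in absolute value.

We claim that $\chi(P-Q)+(1-\theta)\epsilon^*(Q)\ge(1-\theta)\mathsf e$ for every $Q$. If $|P-Q|\le\mathsf Mu_0$, then $\chi(P-Q)=(P-Q)^2/(2\mathsf M)$ and the claim is clear. Otherwise $\chi(P-Q)\ge u_0|P-Q|/2$, and there are two possibilities. If $u_0<u_*$, this is at least $\mathsf Mu_0^2/2=\mathsf e$. If $u_0=u_*$, then $|P-Q|\ge\alpha\mpek u_*$. Since $c=0$, \eqref{epsstar} then gives $\chi(P-Q)\ge\epsilon^*(P-Q)$ once $\alpha$ is large, uniformly in $P$ and $Q$. The claim follows because $\epsilon^*(P-Q)+\epsilon^*(Q)\ge\epsilon^*(P)\ge\mathsf e$.

Hence $E(P)-E(0)\ge(1-2\theta)\mathsf e$ for all $P$ and all large $\alpha$. Since $\theta$ is arbitrary, the lower bound is proved. \qed

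\subsubsection{Upper bound}
By \eqref{t1a},
\begin{equation}\label{parab}
E(P)-E(0)\le(1+o(1))\frac{P^2}{2\alpha\mpek}\qquad\text{uniformly in }P .
\end{equation}
For $c=0$ the upper bound follows from this and \eqref{hvz}.

Let $c>0$, and fix a small $\eta>0$. By \eqref{L}, $L(u)\le\frac12\mpek u^2/(1-u^2/c^2)$. For $|P|\le\eta\alpha$, the choice $u=P/(\alpha\mpek)$ thus shows that $\mathcal E_\alpha(P)\ge(1-C\eta^2)P^2/(2\alpha\mpek)$. In this range \eqref{parab} suffices. For $|P|\ge\eta\alpha$, taking $u$ parallel to $P$ and of a small fixed length gives $\mathcal E_\alpha(P)\ge c_\eta|P|$, with $c_\eta>0$ independent of $\alpha$. It is therefore enough to prove that, for every $0<\delta<c$ and all $P\neq0$,
\begin{equation}\label{large}
E(P)-E(0)\le\mathcal E_\alpha(P)+2\delta|P|+2\delta\alpha+C_\delta\sqrt\alpha\qquad(\alpha\geq1).
\end{equation}

Choose a shell $S$ so large that $\|h\|^2-\|h_S\|^2\le\delta$ and $L(u)-L_S(u)\le\delta$ for $|u|\le c-\delta$. For such $u$, consider the product state $\psi\otimes|\varphi\rangle$, where $\varphi=-\sqrt\alpha\,v1_S/(\epsilon-u\cdot k)$ and $\psi$ is the Gaussian from the proof of Lemma \ref{lemmom}. Its total momentum has mean $P_u=\alpha\nabla L_S(u)$ and variance at most $C_\delta\alpha$. Its energy is at most
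\[
-\alpha\|h_S\|^2+u\cdot P_u-\alpha L_S(u)+C_\delta\sqrt\alpha .
\]
By the fiber decomposition, this energy is an upper bound for the average of $E(Q)$ over the distribution of the total momentum $Q$. From \eqref{hvz} and \eqref{epsstar} we have $E(P)\le E(Q)+(c+\delta)|P-Q|+C_\delta$. Averaging over $Q$, and using $E(0)\ge-\alpha\|h\|^2$, we get
\begin{equation}\label{last}
E(P)-E(0)\le u\cdot P_u-\alpha L_S(u)+(c+\delta)|P-P_u|+\delta\alpha+C_\delta\sqrt\alpha .
\end{equation}
Let $u$ maximize $u\cdot P-\alpha L_S(u)$ on the ball $|u|\le c-\delta$. Then $u$, $P_u$ and $P-P_u$ are nonnegative multiples of $P$, and $P_u=P$ unless $|u|=c-\delta$. Hence
\[
(c+\delta)|P-P_u|\le u\cdot(P-P_u)+2\delta|P| .
\]
Since $u\cdot P-\alpha L_S(u)\le\mathcal E_\alpha(P)+\delta\alpha$, \eqref{last} implies \eqref{large}. \qed

\end{document}
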